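\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newcounter{intro}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
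\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Adjoint bundles of ample and spanned vector bundles]
{On the freeness of the adjoint bundles of ample and spanned vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjoint bundles, ample vector bundles, log canonical centres, effective results.}
\subjclass[2020]{Primary 14C20; Secondary 14J60, 14F18, 14N30}

\begin{abstract}
Let $E$ be an ample and globally generated vector bundle of rank $r$ on a smooth complex projective variety $X$ of dimension $n$. An old conjecture in adjunction theory predicts that $K_X+\det E$ is globally generated once $r>n$. We prove this with a quadratic bound in place of the predicted one, namely for $r\geq \frac43n^2+n$. We also show that $K_X+\det E$ separates any $s$ points for $r\geq 2sn^2$, and that it is very ample when $r$ exceeds an explicit quasi-polynomial function of $n$.
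\end{abstract}

\maketitle

\subsection{Introduction}

The aim of this paper is to prove the freeness conjecture for adjoint bundles of ample and spanned vector bundles, with a bound on the rank that is quadratic in the dimension. The problem goes back to the generalised adjunction theory of \cite{LPS89,ABW92,BSS93}. We work over the complex numbers.

\begin{notation}\label{not:main}
Throughout, $X$ is a smooth projective variety of dimension $n\geq1$, and $E$ is an ample and globally generated vector bundle of rank $r$ on $X$. We fix a nef divisor $N$, possibly zero, and put
\[A=K_X+\det E+N.\]
\end{notation}

\begin{conjecture}\label{conj}
If $r\geq n$, then $K_X+\det E$ is globally generated, unless $(X,E)\simeq(\PP^n,\OO(1)^{\oplus n})$.
\end{conjecture}

Nefness of $K_X+\det E$ in this range is known \cite{YZ90}. When $E$ is a sum of at least $n+1$ line bundles, freeness follows from Kodaira vanishing by cutting down with divisors. Lanteri and Maeda \cite{LM92} proved the conjecture for surfaces. Threefolds are studied in \cite{BSS93}, and very ample bundles in \cite{ABW92,BSS96}. The difficulty in general is that $\det E$ need not be a sum of many ample divisors, however large $r$ is. Our main result holds in every dimension.

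\begin{intro-theorem}\label{thm:free}
If $r\geq\frac43n^2+n$, then $A$ is globally generated.
\end{intro-theorem}

This does not reach the conjectured bound. We make no claim for $n\leq r<\frac43n^2+n$.

\heading{Comparison with earlier results.}
For Fujita's freeness conjecture there is now a linear bound by Han \cite{Han26}, and a proof of the sharp bound in \cite{OAI26}. These statements concern multiples of a line bundle, and applied to $\det E$ they give $K_X+m\det E$ only for $m\geq n+1$. The generation theorems of de Cataldo \cite{dC98} for nef vector bundles likewise need an extra multiple of an ample line bundle.

One can instead apply the numerical criterion of Angehrn and Siu \cite{AS95}, which asks that $(\det E)^d\cdot Z>\binom{n+1}2^d$ for every subvariety $Z$ of dimension $d>0$. For very ample $E$ these degrees grow like $r^d$ \cite{BSS96}. For spanned $E$, restriction to curves gives $(\det E)^d\cdot Z\geq r$, and hence freeness for $r>\binom{n+1}2^n$. To our knowledge, Theorem \ref{thm:free} is the first bound that is polynomial in $n$.

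\medskip

The argument also works at several points at once.

\begin{intro-theorem}\label{thm:points}
Let $x_1,\dots,x_s\in X$ be distinct points. If $r\geq2sn^2$, then the evaluation map
\[H^0(X,A)\longrightarrow\bigoplus_{j=1}^sA|_{x_j}\]
is surjective.
\end{intro-theorem}

\begin{intro-corollary}\label{cor:inj}
If $r\geq4n^2$, then $|K_X+\det E|$ defines an injective morphism.
\end{intro-corollary}

\begin{remark}
Global generation of $E$ cannot be dropped in any rank. An elliptic curve carries ample bundles of degree one and arbitrary rank, and for these $K_X+\det E$ has a base point.
\end{remark}

A different argument separates jets, at the price of a larger rank (Theorem \ref{thm:jets}). It shows that $A$ is very ample for $r\geq n^{\log n+O(1)}$.

The proofs of Theorems \ref{thm:free} and \ref{thm:points} cut down log canonical centres, as in \cite{AS95,Kaw97,Hel97}. We do the cutting on $\PP(E)$, and we use only hyperplanes pulled back under a finite map to projective space. No volume estimate enters.

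\begin{notation}\label{not:P}
Let $\pi\colon P=\PP(E)\to X$ be the bundle of one-dimensional quotients, with fibres $P_x$ and tautological class $\xi$. Then
\[K_P+r\xi\sim\pi^*(K_X+\det E).\]
Fix a base point free subspace $V\subseteq H^0(P,\xi)=H^0(X,E)$ of dimension $n+r$. It generates $E$ and defines a finite morphism $\varphi\colon P\to\PP^{n+r-1}$. A subspace $U\subseteq V$ has base ideal $\fb(U)$ and base locus $B(U)$. As $\varphi$ is finite,
\begin{equation}\label{eq:base}
\dim B(U)\leq n+r-1-\dim U.
\end{equation}

For an effective $\Q$-divisor $D$ on $P$, we write $\Nlc(P,D)$ for the locus where $(P,D)$ is not log canonical (lc). By definition, an lc centre is not contained in this locus. A subvariety $Y\subseteq P$ is a \emph{good centre of $D$ over $x\in X$} if
\begin{itemize}
\item $Y$ is an lc centre of $(P,D)$, or $Y=P$, and
\item $Y\cap P_x$ is nonempty and disjoint from $\Nlc(P,D)$.
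\end{itemize}
For $p\notin\Nlc(P,D)$ and a nonzero ideal $\fb$, the number $\lct_p(D;\fb)\in[0,\infty]$ is the supremum of those $t$ for which $(P,D+t\cdot\fb)$ is lc at $p$.
\end{notation}

To generate $A$ at $x$, it is enough to find $D\sim_\Q c\xi$ with $c<r$ and a good centre inside $P_x$. Suppose we have a good centre lying in $B(U)$. We measure progress by the difference $\dim U-c$. The first part of the next proposition says that the image of the centre in $X$ has codimension at least this difference. The second part increases the difference, using the ramification of $\varphi$.

\begin{proposition}\label{prop}
Let $D\sim_\Q c\xi$ be an effective $\Q$-divisor on $P$, and let $U\subseteq V$ be a subspace. For $j=1,\dots,s$, let $Y_j\subseteq B(U)$ be a good centre of $D$ over a point $x_j\in X$, and put $d_j=\dim\pi(Y_j)$.
\begin{enumerate}
\item We have $d_j\leq n-(\dim U-c)$ for all $j$.
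\item Let $g$ be an integer with $1\leq g\leq\min_jd_j$, put $q=(g+1)\sum_jd_j$, and assume that
\begin{equation}\label{eq:room}
c+q-\frac g2<r.
\end{equation}
Then there are a subspace $W\subseteq V$ of dimension $q$ with $W\cap U=0$, and points $p_j\in Y_j\cap P_{x_j}$, such that
\[\lct_{p_j}\big(D;\fb(W)\big)\leq q-\frac g2\qquad\text{for all }j.\]
\end{enumerate}
\end{proposition}

\begin{remark}
Part (1) comes from counting zeros of a Hilbert polynomial, as in the Kobayashi--Ochiai bound on the index of a Fano manifold \cite{KO73}. Part (2) is first proved over general points of the $\pi(Y_j)$ and then specialised. That way of avoiding the singularities of a centre is due to Angehrn and Siu.
\end{remark}

\subsection{Technical background}

We shall quote the following results. In each of them $M$ is a smooth variety.

\begin{enumerate}
\item[(V)] \emph{Vanishing and lc centres} \cite[Theorems 8.1 and 9.1]{Fuj11}. Let $D$ be an effective $\Q$-divisor on $M$, and let $f\colon M\to S$ be a projective morphism. Let $Y$ be a reduced union of lc centres of $(M,D)$ that is disjoint from $\Nlc(M,D)$. Give $\Nlc(M,D)$ the scheme structure defined by the non-lc ideal, and let $\II$ be the ideal of $Y\sqcup\Nlc(M,D)$. If $L$ is a Cartier divisor and $L-(K_M+D)$ is $f$-ample, then $R^if_*\big(\II\otimes\OO_M(L)\big)=0$ for all $i>0$. Moreover, for an lc pair, the intersection of two lc centres is a union of lc centres.

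\item[(S)] \emph{Summation formula} \cite[Corollary 2]{JM08}, extending \cite{Mus02,Tak06}. Let $\fa_0,\dots,\fa_m$ be nonzero ideals, and let $\fc$ be a formal product of nonzero ideals with nonnegative rational exponents. Then for $t>0$,
\[\JJ\big(\fc\cdot(\fa_0+\dots+\fa_m)^t\big)=\sum_{\substack{t_0+\dots+t_m=t\\ t_i\geq0}}\JJ\big(\fc\cdot\fa_0^{t_0}\cdots\fa_m^{t_m}\big).\]

\item[(C)] \emph{Semicontinuity} (see \cite[\S1]{Mus12} and \cite[\S9.5.D]{Laz04}). Consider an algebraic family of nonzero ideals on $M$, together with a family of points of $M$. The log canonical threshold of the ideal at the point takes finitely many values, and it is Zariski lower semicontinuous in the parameter.
\end{enumerate}

We first prove the proposition. The two local lemmas that it needs are given afterwards.

\begin{proof}[Proof of Proposition \ref{prop}]
Put
\[X_j=X\setminus\pi\big(Y_j\cap\Nlc(P,D)\big),\qquad Y_j'=Y_j\cap\pi^{-1}(X_j),\qquad Z_j=\pi(Y_j').\]
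Then $X_j$ is an open neighbourhood of $x_j$, and $Y_j'$ is disjoint from $\Nlc(P,D)$. The map $Y'_j\to Z_j$ is proper, and $Z_j$ is an irreducible variety of dimension $d_j$ containing $x_j$.

\heading{Step 1: The centres have large fibres.}
We claim that
\begin{equation}\label{eq:fibre}
\dim Y_j-d_j\geq r-1-c.
\end{equation}
This is clear if $Y_j=P$, so assume that $Y_j$ is an lc centre. Let $k$ be an integer with $c<k\leq r-1$, and put $L=K_P+k\xi$. The restriction of $L$ to a fibre of $\pi$ is $\OO_{\PP^{r-1}}(k-r)$, which has no cohomology. Hence $R^i\pi_*\OO_P(L)=0$ for all $i\geq0$.

Over $X_j$ there is an exact sequence
\[0\longrightarrow\II\longrightarrow\OO_P\longrightarrow\OO_{Y'_j}\oplus\OO_{\Nlc(P,D)}\longrightarrow0.\]
Since $L-(K_P+D)\sim_\Q(k-c)\xi$ is ample, (V) applies to $\II\otimes\OO_P(L)$. It follows that $R^i\pi_*\OO_{Y'_j}(L)=0$ for all $i\geq0$. So the Hilbert polynomial of the generic fibre of $Y'_j\to Z_j$ vanishes at $k-r$. This polynomial is nonzero of degree $\dim Y_j-d_j$, and there are at least $r-1-c$ admissible values of $k$. This proves \eqref{eq:fibre}.

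Part (1) follows from \eqref{eq:fibre} and \eqref{eq:base}, because $Y_j\subseteq B(U)$.

\heading{Step 2: Part (2) over general points.}
By \eqref{eq:fibre} and \eqref{eq:room},
\[\dim Y_j>d_j+q-1-\frac g2>q-1.\]
Thus $\dim Y_j\geq q$ for every $j$. Fix a complement $V'$ of $U$ in $V$. By \eqref{eq:base}, we have $\dim V'>\dim Y_j\geq q$.

Let $y_j\in Z_j$ be general points. Lemma \ref{lem:tangent} provides subspaces $W_j\subseteq V'$ with $\dim W_j\leq(g+1)d_j$. Choose a subspace $W\subseteq V'$ of dimension $q$ that contains all of them. Lemmas \ref{lem:tangent} and \ref{lem:lct} then give points $p_j\in Y'_j\cap P_{y_j}$ with
\[\lct_{p_j}\big(D;\fb(W)\big)\leq q-\frac g2.\]

\heading{Step 3: Specialisation.}
Let $G$ be the Grassmannian of $q$-dimensional subspaces of $V'$, and set
\[\Sigma=\Big\{(p_1,\dots,p_s,W)\in Y_1'\times\dots\times Y_s'\times G\ :\ \lct_{p_j}\big(D;\fb(W)\big)\leq q-\frac g2\ \text{ for all }j\Big\}.\]
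Let $t>0$ be rational, and let $m$ be sufficiently divisible. Applying (C) to the ideals $\OO_P(-mD)\cdot\fb(W)^{mt}$, we see that the pairs $(p,W)$ for which $(P,D+t\cdot\fb(W))$ is not lc at $p$ form a closed subset of $P\times G$. Intersecting over all $t>q-g/2$ shows that $\Sigma$ is closed.

The image of $\Sigma$ in $Z_1\times\dots\times Z_s$ is therefore closed, by properness. It is dense by Step 2, so it contains $(x_1,\dots,x_s)$. Every $W\in G$ satisfies $W\cap U=0$, and part (2) follows.
\end{proof}

The first lemma takes hyperplanes that contain a moving fibre of $Y$ and differentiates them in $g$ directions.

\begin{lemma}\label{lem:tangent}
Let $V=U\oplus V'$, and let $Y\subseteq B(U)$ be an irreducible closed subvariety. Put $Z=\pi(Y)$ and $d=\dim Z$, and let $1\leq g\leq d$. For every $y$ in a dense open subset of $Z$, there is a subspace $W_y\subseteq V'$ of dimension at most $(g+1)d$ with the following property.

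If $W_y\subseteq W\subseteq V'$ and $q=\dim W\leq\dim Y$, then there are a point $p\in Y\cap P_y$ and elements $f_1,\dots,f_q$ of the maximal ideal $\fm_p\subset\OO_{P,p}$ such that
\begin{equation}\label{eq:contain}
\fb(W)_p\subseteq\II_{Y,p}+(f_1,\dots,f_g)^2+(f_{g+1},\dots,f_q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ and $E'$ be the kernel and the image of the restriction map
\[V'\otimes\OO_Z\longrightarrow\pi_*\OO_Y(\xi).\]
The sections in $U$ vanish on $Y$, and $V$ generates $E$. So $E'$ is a nonzero quotient of $E|_Z$ in which $U$ maps to zero.

Let $Z^\circ\subseteq Z$ be a smooth dense open set on which $E'$ is locally free. Then $\PP(E'|_{Z^\circ})$ is a subvariety of $B(U)$, and \eqref{eq:base} gives $d+\rk E'\leq\dim V'$. Thus $\mathcal K$ is a subbundle of rank at least $d$ over $Z^\circ$.

Fix $y\in Z^\circ$ and local coordinates $u_1,\dots,u_d$ on $Z$ at $y$. Put
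\[\mathfrak q=(u_1,\dots,u_g)^2+(u_{g+1},\dots,u_d).\]
Choose local sections $\ell_1,\dots,\ell_d$ of $\mathcal K$ that are linearly independent at $y$, and expand them as
\[\ell_i\equiv a_i+\sum_{k=1}^gu_kb_{ik}\pmod{V'\otimes\mathfrak q},\qquad a_i,b_{ik}\in V'.\]
The $a_i$ are linearly independent and vanish on $Y\cap P_y$. Let $W_y$ be the span of all the $a_i$ and $b_{ik}$.

Given $W$, complete $a_1,\dots,a_d$ to a basis of $W$ by $h_1,\dots,h_{q-d}$. The projective set $Y\cap P_y$ has dimension at least $\dim Y-d\geq q-d$. Hence the $h_i$ have a common zero $p$ on it.

Trivialise $\xi$ near $p$ and work in the local ring $R=\OO_{Y,p}$, with maximal ideal $\fm$. Write $\fb=\fb(W)R$. Each $\ell_i$ maps to zero in $R$, and $b_{ik}\in\fb$. Therefore $a_i\in\fm\fb+\mathfrak qR$, and so
\[\fb\subseteq\fm\fb+\mathfrak qR+(h_1,\dots,h_{q-d}).\]
By Nakayama's lemma, $\fb\subseteq\mathfrak qR+(h_1,\dots,h_{q-d})$. Take for $f_1,\dots,f_q$ lifts of $u_1,\dots,u_d,h_1,\dots,h_{q-d}$ to $\OO_{P,p}$.
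\end{proof}

\begin{lemma}\label{lem:lct}
Suppose that $(P,D)$ is lc at $p$, and that $Y$ is either $P$ or an lc centre through $p$. If $W\neq0$ and \eqref{eq:contain} holds for some $f_1,\dots,f_q\in\fm_p$, then $\lct_p(D;\fb(W))\leq q-g/2$.
\end{lemma}

\begin{proof}
We work near $p$. The ideal $\fb(W)$ lies in the integral closure of
\[\fa=\II_Y+(f_1^2)+\dots+(f_g^2)+(f_{g+1})+\dots+(f_q),\]
so it is enough to bound $\lct_p(D;\fa)$.

If $Y\neq P$, choose a divisor $T$ over $P$ with centre $Y$ and log discrepancy zero for $(P,D)$, and put $\gamma=\ord_TD$. If $Y=P$, put $\gamma=0$. For a rational number $0<\varepsilon<1$, set $t=\varepsilon\gamma+q-g/2$.

Expand $\JJ\big((1-\varepsilon)D\cdot\fa^t\big)$ by (S), omitting any zero summands of $\fa$. The exponents in each term add up to $t$, so one of the following holds.
\begin{itemize}
\item Some $(f_i^2)$ with $i\leq g$ has exponent at least $1/2$, or some $(f_i)$ with $i>g$ has exponent at least $1$. Then the term is contained in $(f_i)$.
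\item $Y\neq P$ and $\II_Y$ has exponent at least $\varepsilon\gamma$. The log discrepancy of $T$ for $(1-\varepsilon)D$ is $\varepsilon\gamma$, and $\ord_T\II_Y\geq1$. So the term is contained in $\II_Y$.
\end{itemize}
Hence $(P,(1-\varepsilon)D+t\cdot\fa)$ is not klt at $p$.

Now suppose that $(P,D+t'\cdot\fa)$ is lc at $p$. Since $P$ is smooth, the pair $(P,(1-\varepsilon)D+(1-\varepsilon)t'\cdot\fa)$ is klt at $p$. Thus $(1-\varepsilon)t'<t$, and we conclude by letting $\varepsilon\to0$.
\end{proof}

Finally, we record the usual passage to a smaller centre in the form that we need. If $Y$ is a good centre of $D$ over $x$ and $0\neq W\subseteq V$, write
\[t(Y,x)=\min_{p\in Y\cap P_x}\lct_p\big(D;\fb(W)\big).\]
This number is rational when it is finite.

\begin{lemma}\label{lem:cut}
For every rational $t\geq0$ there is a $\Q$-divisor $D'\geq D$ with $D'\sim_\Q D+t\xi$ such that the following hold for every good centre $Y$ of $D$ over a point $x$.
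\begin{enumerate}
\item If $t>t(Y,x)$, then $\Nlc(P,D')$ meets $P_x$.
\item If $t=t(Y,x)$, then $D'$ has a good centre over $x$ that is contained in $Y\cap B(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integer $m>t$ and general members $H_1,\dots,H_m$ of $|W|$. Put $D'=D+\frac tm\sum H_i$. On a log resolution of $D$ and $\fb(W)$, the moving parts of the $H_i$ are general members of a free system, and they appear with coefficient $t/m<1$. So $(P,D')$ and $(P,D+t\cdot\fb(W))$ have the same non-lc locus. This gives (1).

In case (2), the pair $(P,D')$ is lc along $Y\cap P_x$. As $D'\geq D$, the variety $Y$ is still an lc centre, or is $P$. Some divisor $T$ on the resolution computes $t(Y,x)$. It has $\ord_T\fb(W)>0$ and log discrepancy zero for $D'$, and its centre $C$ contains a point $p\in Y\cap P_x$. Thus $C\subseteq B(W)$ is an lc centre of $(P,D')$.

Apply the last sentence of (V) on $P\setminus\Nlc(P,D')$. We obtain an lc centre $Y'$ with $p\in Y'\subseteq Y\cap C$. It is good over $x$, because $Y'\cap P_x\subseteq Y\cap P_x$.
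\end{proof}

\subsection{Proof of the main theorems}

Both theorems come from one procedure. They differ in the choice of the integer $g$ in Proposition \ref{prop}.

\heading{The procedure.}
Fix distinct points $x_1,\dots,x_s\in X$. At each stage we have an effective $\Q$-divisor $D\sim_\Q c\xi$ with $c<r$, and a subspace $U\subseteq V$. Each index $j$ carries one of three labels:
\begin{itemize}
\item \emph{active}: we are given a good centre $Y_j\subseteq B(U)$ over $x_j$, and $d_j=\dim\pi(Y_j)\geq1$;
\item \emph{vertical}: we are given a good centre $Y_j$ over $x_j$ with $Y_j\subseteq P_{x_j}$;
\item \emph{discarded}: $\Nlc(P,D)$ meets $P_{x_j}$.
\end{itemize}
At least one index is not discarded. We put
\[R=n-(\dim U-c).\]
By Proposition \ref{prop}(1), every active index satisfies $1\leq d_j\leq R$. We start with $D=0$, $U=0$ and $Y_j=P$ for all $j$, so that $R=n$.

Suppose that some index is active. Choose an integer $g\geq1$ with $g\leq d_j$ for all active $j$, and put $q=(g+1)\sum d_j$, where the sum runs over the active indices. \emph{Assume that \eqref{eq:room} holds.} Apply Proposition \ref{prop}(2) to the active centres to get a subspace $W$, and put
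\[t=\max_{j\text{ active}}t(Y_j,x_j)\leq q-\frac g2.\]
Replace $D$ by the divisor $D'$ of Lemma \ref{lem:cut}, and replace $U$ by $U\oplus W$. The labels change as follows.
\begin{itemize}
\item An active index with $t(Y_j,x_j)=t$ receives a good centre inside $B(U)\cap B(W)=B(U\oplus W)$. It is active or vertical according to the dimension of the image of this centre. There is at least one such index.
\item An active index with $t(Y_j,x_j)<t$ is discarded.
\item A vertical index keeps its centre if $(P,D')$ is lc along that centre. Otherwise it is discarded.
\item A discarded index stays discarded, since $D'\geq D$.
\end{itemize}
The new values $c'$ and $R'$ satisfy
\begin{equation}\label{eq:update}
c'\leq c+q-\frac g2<r,\qquad 0\leq R'\leq R-\frac g2.
\end{equation}
Here $R'\geq0$ follows from Proposition \ref{prop}(1), applied to one of the new centres. So if \eqref{eq:room} holds at every step, then after finitely many steps no index is active.

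\begin{lemma}\label{lem:end}
If \eqref{eq:room} holds at every step, then $A$ has a section that vanishes at all but exactly one of the points $x_1,\dots,x_s$.
\end{lemma}

\begin{proof}
At the last stage, let $Y$ be the union of the centres $Y_j$ of the vertical indices. There is at least one such index, say $i$. These centres are pairwise disjoint, and they are disjoint from $\Nlc(P,D)$. The divisor
\[\pi^*A-(K_P+D)\sim_\Q(r-c)\xi+\pi^*N\]
is ample. By (V), the map
\[H^0(X,A)=H^0(P,\pi^*A)\longrightarrow H^0(Y,\pi^*A)\oplus H^0\big(\Nlc(P,D),\pi^*A\big)\]
is surjective. The bundle $\pi^*A$ is trivial on $Y_i\subseteq P_{x_i}$. So there is a section $\sigma$ of $A$ whose pullback is nonzero on $Y_i$ and vanishes on the other $Y_j$ and on $\Nlc(P,D)$. Then $\sigma(x_i)\neq0$. For $j\neq i$, the section $\pi^*\sigma$ has a zero on $P_{x_j}$, so $\sigma(x_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
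Run the procedure for a single point $x$. At each step take $g=d$, where $d=d_1$. Then $q-g/2=d^2+d/2$.

Consider the function $\Phi(R)=\frac43R^2+R$, which is increasing for $R\geq0$. For $1\leq d\leq R$,
\[d^2+\frac d2+\Phi\Big(R-\frac d2\Big)=\Phi(R)-\frac43d(R-d)\leq\Phi(R).\]
We show by induction that $c+\Phi(R)\leq\Phi(n)$ at every stage. This holds at the start. If it holds at a stage where the index is active, then
\[c+q-\frac g2\leq\Phi(n)-\Phi\Big(R-\frac d2\Big)<\Phi(n)\leq r.\]
So \eqref{eq:room} holds, and \eqref{eq:update} gives $c'+\Phi(R')\leq\Phi(n)$. By Lemma \ref{lem:end}, the divisor $A$ has a section that does not vanish at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Run the procedure with $g=1$ at every step. After $i$ steps we have $R\leq n-i/2$. If some index is still active, then $i\leq2n-2$, and the next step has $q\leq2s\lfloor n-i/2\rfloor$. Since
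\[\sum_{i=0}^{2n-2}\Big\lfloor n-\frac i2\Big\rfloor=n+2\big(1+\dots+(n-1)\big)=n^2,\]
we have $c+q\leq2sn^2\leq r$ at every step. Thus \eqref{eq:room} always holds.

By Lemma \ref{lem:end}, the image of the evaluation map contains the summand $A|_{x_i}$ for some $i$. By induction on $s$, this image also surjects onto the sum of the other summands. Hence the evaluation map is surjective.
\end{proof}

Corollary \ref{cor:inj} is the case $s=2$ and $N=0$.

\subsection{An effective very ampleness theorem}

The specialisation in Proposition \ref{prop} keeps track of log canonical thresholds, but not of jets. To separate jets we work on $X$, with determinantal sections of $\det E$. The bookkeeping is modelled on Helmke's local deficit \cite{Hel97}.

\begin{theorem}\label{thm:jets}
Let $k\geq0$ and $t$ be integers with $t>k+1+\frac12+\dots+\frac1n$. If
\[r\geq n\binom{n+t-1}{n},\]
then $H^0(X,A)\to A\otimes\OO_X/\fm_x^{k+1}$ is surjective for every $x\in X$.
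\end{theorem}

\begin{proof}
Write $\fm=\fm_x$.

\heading{Step 1: Determinantal ideals.}
Let $F$ be the dual of the kernel of $V\otimes\OO_X\to E$. It has rank $n$, it is generated by $V^*$, and $\det F=\det E$. A nonzero $\sigma\in V^*$ defines a point of the target of $\varphi$. The zero locus of $\sigma$ as a section of $F$ is $\pi(\varphi^{-1}[\sigma])$, which is finite.

Let $S\subseteq V^*$ consist of the sections that vanish to order at least $t$ at $x$. The hypothesis on $r$ gives $\dim S\geq n$. For $1\leq d\leq n$, let $\fa_d$ be the base ideal of the sections
\[\sigma_1\wedge\dots\wedge\sigma_n\in H^0(X,\det E),\qquad\sigma_1,\dots,\sigma_d\in S,\quad\sigma_{d+1},\dots,\sigma_n\in V^*.\]
Then $\fa_d\subseteq\fm^{td}$. The zero locus of $\fa_d$ is the set of $y$ at which $S\to F|_y$ has rank less than $d$.

This locus has dimension at most $d-1$. Otherwise the pairs $(y,[\sigma])$ with $0\neq\sigma\in S$ and $\sigma(y)=0$ would form a set of dimension at least $d+(\dim S-d)=\dim S$. Some $\sigma$ would then have infinitely many zeros.

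\heading{Step 2: A local estimate.}
Trivialise $A$ at $x$, and let $\lambda$ be a nonzero linear functional on $\OO_{X,x}$ that vanishes on $\fm^{k+1}$. It is enough to find a section of $A$ on which $\lambda$ is nonzero. Say that a formal product of ideals $\fc$ \emph{kills} $\lambda$ if $\lambda$ vanishes on $\JJ(\fc)_x$.

Let $2\leq d\leq n$, let $\alpha,\delta>0$ be rational, and suppose that $\fc\cdot\fa_d^\alpha$ kills $\lambda$. We claim that
\begin{equation}\label{eq:skoda}
\fc\cdot\fa_d^{\alpha-\varepsilon}\cdot\fm^{d-1+k+\delta}\ \text{ kills $\lambda$ for all small rational }\varepsilon>0.
\end{equation}
Put $e=d-1$. Choose nonzero $f_1,\dots,f_e\in\fm$ that generate a reduction of the maximal ideal of $\OO_{X,x}/\fa_d$. Then there is an integer $l$ such that $\fm^{l+j}\subseteq(f_1,\dots,f_e)^j+\fa_d$ at $x$ for all $j\geq1$. In particular, $\fm^{l+j}$ is integral over $(f_1^j,\dots,f_e^j)+\fa_d$.

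Put $\beta=(e+k)/j+\varepsilon$. By (S), at $x$ we have
\[\JJ\big(\fc\cdot\fa_d^{\alpha-\varepsilon}\cdot\fm^{(l+j)\beta}\big)\subseteq\sum_{\beta_0+\dots+\beta_e=\beta}\JJ\big(\fc\cdot\fa_d^{\alpha-\varepsilon+\beta_0}\cdot f_1^{j\beta_1}\cdots f_e^{j\beta_e}\big).\]
If $\beta_0\geq\varepsilon$, then $\lambda$ vanishes on the corresponding term by assumption. Otherwise $\sum_{i\geq1}j\beta_i>e+k$. Then $\sum_{i\geq1}\lfloor j\beta_i\rfloor\geq k+1$, and the term lies in $\fm^{k+1}$. Taking $j$ large and then $\varepsilon$ small makes $(l+j)\beta\leq e+k+\delta$. This proves \eqref{eq:skoda}.

\heading{Step 3: Descent.}
Fix a rational $\delta>0$ with $t>k+\delta+1+\frac12+\dots+\frac1n$, and define
\[\Psi(\tau)=\frac1t\int_0^\tau\frac{du}{\max\{1,\lceil u-k-\delta\rceil\}}.\]
Then $\Psi(n+k+\delta)<1$, and $\Psi$ has slope at least $1/(td)$ on $[0,d+k+\delta]$. For $\fc=\prod\fa_i^{\gamma_i}$, write $|\fc|=\sum\gamma_i$.

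For $d=n,\dots,1$ we construct such a product $\fc$, with rational exponents, and a rational number $0<\tau\leq d+k+\delta$, such that
\begin{equation}\label{eq:state}
\fc\text{ does not kill }\lambda,\qquad\fc\cdot\fm^\tau\text{ kills }\lambda,\qquad|\fc|+\Psi(\tau)<1.
\end{equation}
For $d=n$, take the trivial product and $\tau=n+k$. This works because $\JJ(\fm^{n+k})=\fm^{k+1}$.

Given $(\fc,\tau)$ for $d$, let $\alpha$ be the least number such that $\fc\cdot\fa_d^\alpha$ kills $\lambda$. It is rational and positive. Since $\fa_d\subseteq\fm^{td}$, we have $\alpha\leq\tau/(td)$. If $d\geq2$, take a small rational $\varepsilon>0$ and put
\[\fc'=\fc\cdot\fa_d^{\alpha-\varepsilon},\qquad\tau'=\min\{\tau-td(\alpha-\varepsilon),\ d-1+k+\delta\}.\]
Then $\fc'$ does not kill $\lambda$. On the other hand $\fc'\cdot\fm^{\tau'}$ does, by $\fa_d\subseteq\fm^{td}$ and \eqref{eq:skoda}. Moreover
\[\Psi(\tau)-\Psi(\tau')\geq\frac{\tau-\tau'}{td}\geq\alpha-\varepsilon.\]
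So $(\fc',\tau')$ satisfies \eqref{eq:state} for $d-1$.

When $d=1$, we have $\alpha\leq\tau/t=\Psi(\tau)$, and hence $|\fc|+\alpha<1$. Nadel vanishing \cite[\S9.4]{Laz04} gives
\[H^1\big(X,A\otimes\JJ(\fc\cdot\fa_1^\alpha)\big)=0.\]
The quotient $\JJ(\fc)/\JJ(\fc\cdot\fa_1^\alpha)$ is supported on the finite zero locus of $\fa_1$, and $\lambda$ induces a nonzero functional on its stalk at $x$. Therefore $\lambda$ is nonzero on some global section of $A\otimes\JJ(\fc)$.
\end{proof}

The case $k=1$, together with Theorem \ref{thm:points} for $s=2$, gives the following.

\begin{corollary}
Let $h=\lfloor1+\frac12+\dots+\frac1n\rfloor$. If
\[r\geq\max\Big\{4n^2,\ n\binom{n+h+1}{h+1}\Big\},\]
then $A$ is very ample.
\end{corollary}

\begin{remark}
We do not know whether a rank polynomial in $n$ is enough for very ampleness.
\end{remark}

\end{document}
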